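\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\asc}{\nabla_{\mathrm{asc}}}
\newcommand{\des}{\nabla_{\mathrm{des}}}
\newcommand{\kr}{\mathfrak{C}}
\newcommand{\cro}{{\mathsf x}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Chmutov-Khoury-Rossi formulas]{A short proof of the
Chmutov-Khoury-Rossi formulas for the Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the arrow diagram formulas of Chmutov, Khoury, and Rossi for
the coefficients of the Conway polynomial. The knot diagram is cut at its base point
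and erased from one end, a crossing at a time. Both sides of the formula change in the
same way at each step, so one induction on the number of crossings suffices. The proof
applies to links with any number of components.
\end{abstract}

\maketitle

\section*{Introduction}

The Conway polynomial $\nabla(L)=\sum_m c_m(L)z^m$ is the invariant of oriented links
determined by
$$\nabla(L_+)-\nabla(L_-)=z\,\nabla(L_0)\ ,\hspace{1cm}\nabla(\mbox{unknot})=1\ ,$$
where $L_+$, $L_-$, $L_0$ differ at a single place, by a positive crossing, a negative
crossing, and the oriented smoothing. S.~Chmutov, M.~Khoury, and A.~Rossi \cite{CKR}
showed that, for a knot, $c_{2n}$ is a signed count of the ascending one-component
subdiagrams of its Gauss diagram. This note gives a simpler proof of their theorem.

We know of three earlier proofs. The original one derives skein relations for the count
from a bijection between homomorphisms of arrow diagrams, and then simplifies knots and
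two-component links by separate sequences of crossing changes. Chmutov and M.~Polyak
\cite{CP} deduce the theorem from F.~Jaeger's state model for the HOMFLY polynomial
\cite{Ja} (see also \cite{Ka}), which rests on the tree of skein moves leading to
descending diagrams. M.~Brandenbursky \cite{Br} checks the Reidemeister moves, the skein
relation, and independence of the base point, for any number of components.

Our proof cuts the diagram open, so that a crossing can be erased as soon as it has been
passed. What remains is a two-term recursion in which every term has fewer crossings.
No skein relation for the count at a general crossing is needed, nor any unknotting
procedure or skein tree. Open diagrams, their closure, and the fact that an end may be
pulled out from under a strand are taken from V.~Turaev's theory of knotoids
\cite[Section 2]{Tu}. Resolving the first unsuitable crossing after the base point is
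the classical step behind \cite{Ja,CP}. Discounting the crossings along one bridge goes
back at least to M.~Kidwell's degree bound \cite{Ki}. Our contribution is to combine
these into a single induction. The only result we assume is the existence of $\nabla$.

Section \ref{s:state} states the formula as a state sum on open diagrams. Section
\ref{s:gauss} fixes the notation for Gauss diagrams, and Section \ref{s:main} translates
the state sum into the theorem of \cite{CKR}. The proof is in Section \ref{s:proof}.

\section{State model}\label{s:state}

An {\it open diagram} $D$ (a multi-knotoid diagram in \cite{Tu}) is drawn like an
oriented link diagram, except that exactly one of its components is an arc. The ends of
the arc lie on no other part of $D$, and the initial one is called the {\it start}. The
other components, if any, are {\it circles}. All curves may be taken polygonal.

Let $S$ be a set of crossings of $D$, and give each of them the oriented smoothing. We
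say that $S$ is {\it one-component} if the result is an arc with no circles. A walk
along this arc from the start then visits each smoothed crossing twice. Following
\cite{CKR}, we say that $S$ is {\it ascending} if each of the first visits arrives along
the former overpass. Put
$$\asc(D):=\sum_{\substack{S\ \text{ascending}\\ \text{one-component}}}
   z^{|S|}\prod_{\cro\in S}\sign(\cro)\ .$$

To define the {\it closure} $\cl D$, lift $D$ to a curve in $\R^2\times(0,\infty)$, with
each overpass above its underpass. Drop vertical segments from the two ends to the floor
$\R^2\times\{0\}$, and join their feet by a straight segment. The resulting oriented link
depends only on $D$, since we can interpolate linearly between the heights of two lifts.

\begin{thm}\label{th:open}
For every open diagram $D$,
$$\nabla(\cl D)=\asc(D)\ .$$
\end{thm}

\section{Gauss diagrams and Polyak-Viro formulas}\label{s:gauss}

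Consider a diagram of a link $L$ with a base point away from the crossings. Its
{\it Gauss diagram} $G$ consists of the oriented circles parameterizing $L$, the base
point, and one arrow for each crossing. The arrow goes from the overpass to the
underpass and carries the sign of the crossing. An {\it arrow diagram} is a collection
of oriented circles with one base point and some unsigned arrows. It is considered up to
isomorphism, that is, up to homeomorphisms preserving the orientations, the base point,
and the arrows.

For a set $S$ of arrows of $G$, let $G_S$ be the arrow diagram obtained by deleting the
other arrows and forgetting the signs.

\begin{defn}[\cite{PV}]\rm
A {\it homomorphism} $\ph$ from an arrow diagram $A$ to $G$ is an isomorphism of $A$
onto some $G_S$. Homomorphisms that agree on the ends of the arrows are identified. The
{\it pairing} is
$$\langle A,G\rangle:=\sum_{\ph}\ \prod_{a\ \text{arrow of}\ A}\sign(\ph(a))\ ,$$
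extended linearly in $A$.
\end{defn}

\section{Main Theorem}\label{s:main}

\begin{defn}[\cite{CKR}]\rm
Replace every arrow of $A$ by two parallel copies, so that a walker who reaches either
end of the arrow crosses to the other end and continues along the orientation there. The
diagram $A$ is {\it one-component} if this produces a single closed curve. It is
{\it ascending} if, moreover, the walk from the base point first crosses each arrow from
tail to head. For a fixed number of circles, the {\it Conway combination} $\kr_m$ is the
sum of all ascending one-component diagrams with $m$ arrows, each taken once.
\end{defn}

\begin{thm}\label{th:main}
Let $G$ be a based Gauss diagram of a knot $K$. Then
$$c_{2n}(K)=\langle\kr_{2n},G\rangle\qquad\mbox{for all }n\geq1\ .$$
More generally, $c_m(L)=\langle\kr_m,G\rangle$ for all $m\geq0$ and every link $L$ with
based Gauss diagram $G$, where $\kr_m$ has as many circles as $G$.
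\end{thm}

The statement for knots is \cite[Theorem 3.5]{CKR}. Theorem \ref{th:main} is a
translation of Theorem \ref{th:open}, as follows.

Remove a short straight piece of the link diagram at the base point, and call the
resulting open diagram $D$. Pushing this piece down to the floor shows that $\cl D=L$.
Doubling an arrow corresponds to smoothing its crossing, and crossing it from tail to
head corresponds to arriving along the overpass. So a set $S$ of $m$ crossings is
ascending and one-component exactly when $G_S$ is a summand of $\kr_m$. Such an $S$ is
the image of just one homomorphism from one summand, because an isomorphism must
preserve the order in which the walk meets the ends of the arrows. Thus
$\langle\kr_m,G\rangle$ is the coefficient of $z^m$ in $\asc(D)$, which is $c_m(L)$ by
Theorem \ref{th:open}.

\begin{Example}\label{ex:trefoil}\rm
Write $O_i$ and $U_i$ for the overpass and the underpass at the crossing $i$. The
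positive trefoil, cut at a base point, reads $O_1U_2O_3U_1O_2U_3$. Its one-component
sets are $\emptyset$, $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$. The last two are not
ascending: their walks first reach the crossings $3$ and $2$, respectively, along the
underpass. Hence $\nabla=1+z^2$.
\end{Example}

\section{Proof}\label{s:proof}

We prove Theorem \ref{th:open}, starting with its only geometric ingredient.

\subsection{Moving the start.}\

\smallskip
{\bf Lemma.} {\it Erasing an initial piece of the arc which contains no overpass does
not change the closure.}

\smallskip
{\bf Proof.} Slide the start along the piece, carrying its vertical segment with it and
keeping the floor segment straight. No part of the lifted curve lies directly below the
piece, so this is an isotopy. \hspace{\fill}$\square$

\subsection{Induction on the number of crossings.}
Suppose first that the arc of $D$ passes through no crossing. If there are no circles,
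then $\asc(D)=1$. Otherwise $\asc(D)=0$, since no smoothing can join a circle to the
arc. By the lemma we may shorten the arc to a straight segment, whose closure bounds a
vertical quadrilateral disjoint from the circles. So $\cl D$ is either the unknot or the
split union $M\sqcup O$ of a nonempty link $M$ and an unknot. In the second case the
skein relation at a curl added to $M$ gives
$z\nabla(M\sqcup O)=\nabla(M)-\nabla(M)=0$. The theorem holds in both cases.

Now let $\cro$ be the first crossing on the arc, and let $\e$ be its sign. Let $D'$ be
obtained from $D$ by erasing the arc from the start to a point just beyond its first
passage through $\cro$. Let $D_0$ be obtained from $D$ by smoothing $\cro$. Both are open
diagrams with one crossing fewer than $D$. It is therefore enough to show that
$f(D)=\nabla(\cl D)$ and $f(D)=\asc(D)$ both satisfy
\begin{equation}\label{eq:rec}
f(D)=\begin{cases}
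f(D') & \mbox{if the first passage is an underpass,}\\
f(D')+\e z\,f(D_0) & \mbox{if it is an overpass.}
\end{cases}
\end{equation}

{\bf The closure.} The first line of (\ref{eq:rec}) is the lemma. For the second, apply
the skein relation to $\cl D$ at $\cro$. The smoothed link is $\cl D_0$. In the switched
link the first passage is an underpass, so this link is $\cl D'$ by the lemma.

{\bf The state sum.} Whatever $S$ is, the walk reaches $\cro$ before any other crossing,
and along the same strand. If $\cro\notin S$, the smoothings of $S$ in $D$ and in $D'$
differ only by the erased piece, which visits no smoothed crossing. So these sets
contribute $\asc(D')$. If $\cro\in S$, then $S$ can be ascending only when the first
passage is an overpass. In that case the condition at $\cro$ holds automatically, and
smoothing $S$ in $D$ is the same as smoothing $S\setminus\{\cro\}$ in $D_0$. So these
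sets contribute $\e z\,\asc(D_0)$.

This proves Theorem \ref{th:open}, and with it Theorem \ref{th:main}.
\hspace{\fill}$\square$

\subsection{Remarks.}

{\bf 1.} Define $\des$ by requiring the first visits to arrive along underpasses. (Our
names follow the arXiv version of \cite{CKR}. In \cite{CP,Br} it is this opposite
condition that is called ascending.) Exchanging ``over'' and ``under'' throughout the
proof shows that $\des(D)$ is the Conway polynomial of the closure made above the
diagram. For a link diagram cut at a base point both closures are the given link, so
Theorem \ref{th:main} holds with either convention. For other open diagrams the two sums
can differ. Erasing $U_3$ in Example \ref{ex:trefoil} leaves $O_1U_2U_1O_2$, for which
$\asc=1+z^2$ and $\des=1$.

{\bf 2.} The closest earlier argument is that of \cite{Ja,CP}, specialized to the Conway
polynomial. Iterating (\ref{eq:rec}) reproduces its skein tree, with over and under
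exchanged, up to the moment when the based component has been traversed. In that
argument a switched crossing stays in the diagram. One must then show that the process
stops, recognize the final diagrams as trivial or split, and match the branches of the
tree with the ascending sets. Here the crossing disappears, and these three steps are
replaced by the lemma and one comparison at the first crossing.

{\bf 3.} The proof concerns classical links, as does the main theorem of \cite{CKR}. The
invariance of $\asc$ and $\des$ for long virtual links is a separate statement, proved
in \cite{Br}.

\end{document}
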